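\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmd}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{An elementary evaluation of the total integrals\\ of Painlev\'e II}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formulae of Baik, Buckingham, DiFranco and Its
for the integrals over the real line of the global real and purely imaginary
solutions to the Painlev\'e II equation. In place of the steepest-descent
analysis of a Riemann-Hilbert problem, we follow a vector solution of the
Lax pair along a ray in the spectral plane, from infinity to the origin.
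The main estimate is a barrier argument for a scalar Riccati equation. A single
computation yields both the Hastings-McLeod constant and the Gamma function
in the generic imaginary case.
\end{abstract}

\section{Introduction}

In this paper we reprove the main result of Baik, Buckingham, DiFranco and
Its \cite[Theorems 2.1, 2.2, 3.1 and 3.2]{BBDI}. It evaluates
$\int_{-\infty}^{\infty}u(y)\,\rmd y$, regularized where necessary, for the
real and the purely imaginary solutions of
\begin{equation}\label{pII}
u''=2u^3+xu
\end{equation}
that have no real poles. These solutions form four families, and the four
formulae are Theorems \ref{thm:ras}, \ref{thm:hm}, \ref{thm:ias} and
\ref{thm:gen} below. The second formula, first proved in \cite{BBD}, enters
the left-tail constants of the GOE and GSE Tracy-Widom distributions.

We recall the definition of the monodromy data $s_1,s_2,s_3$ of $u$
\cite{FN,FIKN}. Put $\theta=\rmi(\frac43\lambda^3+x\lambda)$ and let
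\[
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\sigma_2=\begin{pmatrix}0&-\rmi\\ \rmi&0\end{pmatrix},\qquad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
The Lax pair
\begin{equation}\label{lax}
\Psi_x=(-\rmi\lambda\sigma_3-u\sigma_2)\Psi,\qquad
\Psi_\lambda=\bigl(-\rmi(4\lambda^2+x+2u^2)\sigma_3
-4u\lambda\sigma_2-2u'\sigma_1\bigr)\Psi
\end{equation}
has canonical solutions $\Psi_j(\lambda;x)$, entire in $\lambda$, such that
$\Psi_j\rme^{\theta\sigma_3}\to I$ as $\lambda\to\infty$ on each ray with
$(j-2)\pi/3<\arg\lambda<j\pi/3$, locally uniformly in $x$. They satisfy
\begin{equation}\label{stokes}
\begin{gathered}
\Psi_2=\Psi_1\begin{pmatrix}1&0\\s_1&1\end{pmatrix},\qquad
\Psi_3=\Psi_2\begin{pmatrix}1&s_2\\0&1\end{pmatrix},\qquad
\Psi_4=\Psi_3\begin{pmatrix}1&0\\s_3&1\end{pmatrix},\\
\Psi_4(\lambda;x)=\sigma_2\Psi_1(-\lambda;x)\sigma_2,
\end{gathered}
\end{equation}
with $s_j$ independent of $x$. Conjugation by $\sigma_3$ shows that $-u$ has
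the data $-s_1,-s_2,-s_3$.

If $(\psi_1,\psi_2)^T$ is a vector solution of \eqref{lax}, the substitution
\begin{equation}\label{subst}
\lambda=\rmi w/2,\qquad f=\rme^{\theta}\psi_1,\qquad g=\rmi\rme^{\theta}\psi_2
\end{equation}
gives the form of the Lax pair used by Baik and Rains \cite{BR}, in the
scaling of \cite{BV}:
\begin{gather}
f_x=ug,\qquad g_x=uf-wg,\label{xeq}\\
\frac{\partial}{\partial w}\begin{pmatrix}f\\g\end{pmatrix}
=\begin{pmatrix}u^2&-wu-u'\\-wu+u'&w^2-x-u^2\end{pmatrix}
\begin{pmatrix}f\\g\end{pmatrix}.\label{weq}
\end{gather}
Unless we say otherwise, $(f,g)$ comes from the first column of $\Psi_2$.
Then
\begin{equation}\label{norm}
(f,g)(x,w)\to(1,0)\quad\text{as }w\to+\infty,\text{ locally uniformly in }x.
\end{equation}
Our starting point is that of \cite{BBDI}. At $w=0$, equation \eqref{xeq}
integrates to
\begin{equation}\label{zero}
(f\pm g)(x,0)=(f\pm g)(c,0)\exp\Bigl(\pm\int_c^x u(y)\,\rmd y\Bigr),
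\end{equation}
so the problem is to find $(f,g)(x,0)$ for large $|x|$.

In \cite{BBDI} these values are read off from the Deift-Zhou analysis of
$\Psi$ in four asymptotic regimes \cite{DZ,FIKN}. That analysis involves
contour deformations, global and local parametrices, and estimates for
singular integral equations. The Riemann-Hilbert approach was extended to
solutions of the inhomogeneous equation by Miller \cite{Miller}, Kokocki
\cite{Kokocki}, and Dai, Xu and Zhang \cite{DXZ}. Recently Iorgov, Lisovyy,
Tamarin and Zhuravlov \cite{ILTZ} obtained connection formulae for
$\exp(-\int u)$, for generic monodromy data, by varying those data in the course
of solving the connection problem for the tau function. The Hastings-McLeod
formula can also be recovered from Duan's tail expansions for general
$\beta$-ensembles \cite{Duan}.

Here the values at $w=0$ come directly from \eqref{xeq}--\eqref{weq}, in
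Lemmas \ref{lem:airy}, \ref{lem:decay} and \ref{lem:growth}. Direct analysis
of the spectral equation, with parabolic cylinder functions at a double turning
point, is the classical isomonodromy method \cite{IN,IK}; see also
\cite{BCLM}. Our task is lighter than the connection problems solved
there. We use only rays on which our solution is recessive, and we never
pass through a turning point.

Apart from the definitions above and textbook facts on special functions,
our only input is the behavior of $u$ itself at $\pm\infty$
\cite{AS,HM,IK,DZ,FIKN}, which is part of the statement of each theorem in
\cite{BBDI}. We use neither the phases of the oscillations of $u$ nor any
known large-$x$ asymptotics of $\Psi$. We do not need to assume that the
asymptotics of $u$ can be differentiated. Indeed, Taylor's formula on
$[x,x+h]$ gives $|E'(x)|\le\frac2h\max|E|+\frac h2\max|E''|$, and the choice
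$h=|x|^{-1/2}$ shows that
\begin{equation}\label{landau}
E=O(|x|^{p}),\quad E''=O(|x|^{p+1})\quad\Longrightarrow\quad E'=O(|x|^{p+1/2}).
\end{equation}

We end this section with a standard barrier argument.

\begin{lemma}\label{lem:cone}
Let $(P,Q)^T$ solve a linear system with continuous coefficient matrix $M(t)$
on $[T,\infty)$, and let $(P,Q)\to(1,0)$ as $t\to\infty$. If $0<\delta\le1$ and
\[
\delta\,\Re(M_{22}-M_{11})>|M_{12}|+|M_{21}|\qquad\text{for all }t\ge T,
\]
then $|Q|<\delta|P|$ on $[T,\infty)$.
\end{lemma}

\begin{proof}
Otherwise there is a largest $t_0$ at which $|Q|=\delta|P|$. A nontrivial
solution never vanishes, so $P(t_0)\ne0$. The ratio $r=Q/P$ satisfies
$\rmd r/\rmd t=M_{21}+(M_{22}-M_{11})r-M_{12}r^2$. Hence $\rmd|r|/\rmd t>0$ at
$t_0$, which contradicts $|r|<\delta$ for $t>t_0$.
\end{proof}

Section \ref{sec:real} treats the real solutions and Section \ref{sec:imag}
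the imaginary ones. Section \ref{sec:comp} contains the computation shared by
the two families that grow at infinity.

\section{Real solutions}\label{sec:real}

The global real solutions have $s_2=0$ and $s_3=-s_1$, with
$k:=\rmi s_1\in[-1,1]$. They satisfy
\begin{equation}\label{airy}
u(x)/\Ai(x)\to k\qquad\text{as }x\to+\infty.
\end{equation}
Their behavior at the other end divides them into two families.
\begin{itemize}
\item The real Ablowitz-Segur solutions have $-1<k<1$ and
\begin{equation}\label{decay}
u(x)=O(|x|^{-1/4})\qquad\text{as }x\to-\infty.
\end{equation}
\item The Hastings-McLeod solutions have $k=\pm1$ and
\begin{equation}\label{hm}
u(x)=k\sqrt{-x/2}+O(|x|^{-5/2})\qquad\text{as }x\to-\infty.
\end{equation}
\end{itemize}
The lemmas of this section apply to any solution of \eqref{pII} without real
poles, whether real-valued or not. For $k=1$, identity \eqref{fg0} in the first
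of them was obtained in \cite{BR} from the Riemann-Hilbert problem. Our proof
is in the spirit of the scattering approach of \cite{AS}.

\begin{lemma}\label{lem:airy}
Assume \eqref{airy} with $k\in\mathbb C$. As $x\to+\infty$, we have
$f(x,w)\to1$ uniformly in $w\ge0$, and $g(x,0)\to k$. Consequently,
\begin{equation}\label{fg0}
(f\pm g)(x,0)=(1\pm k)\exp\Bigl(\mp\int_x^\infty u(y)\,\rmd y\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
The functions $u$ and $u''$, and hence $u'$, decay faster than any exponential.
For $w\ge0$, equation \eqref{xeq} gives
$\partial_x(|f|^2+|g|^2)\le2|u|(|f|^2+|g|^2)$. Together with \eqref{norm} at
$x=0$, this shows that $f$ and $g$ are bounded on the quadrant $x,w\ge0$.
Since $f_x=ug$, the function $f$ has a limit as $x\to+\infty$, uniformly in
$w\ge0$. By \eqref{weq}, $f_w\to0$ locally uniformly in $w$, so the limit is a
constant. By \eqref{norm} the constant is $1$.

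Next put $G=\rme^{wx-w^3/3}g$. Then
\[
G_x=\rme^{wx-w^3/3}uf,\qquad
G_w=\rme^{wx-w^3/3}\bigl((u'-wu)f-u^2g\bigr).
\]
Again $G_w\to0$ locally uniformly in $w$. Thus $G(+\infty,w)$ does not depend
on $w$, that is,
\begin{equation}\label{laplace}
g(+\infty,0)=\rme^{-w^3/3}g(0,w)
+\int_0^\infty\frac{u(y)f(y,w)}{\Ai(y)}\,\rme^{wy-w^3/3}\Ai(y)\,\rmd y .
\end{equation}
Let $w\to+\infty$. Since
$\int_{\mathbb R}\rme^{wy}\Ai(y)\,\rmd y=\rme^{w^3/3}$ and $\Ai$ is bounded,
the positive measure $\rme^{wy-w^3/3}\Ai(y)\,\rmd y$ on $[0,\infty)$ has total
mass tending to $1$. The mass of each bounded interval tends to $0$. The
quotient in \eqref{laplace} is bounded and tends to $k$ as $y\to\infty$,
uniformly in $w$. Therefore $g(+\infty,0)=k$, and \eqref{fg0} follows from
\eqref{zero}.
\end{proof}

\begin{lemma}\label{lem:decay}
Assume \eqref{decay}. For all sufficiently negative $x$, the function
$f(x,\cdot)$ has no zero on $[0,\infty)$, and $g(x,0)/f(x,0)=O(|x|^{-3/4})$.
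\end{lemma}

\begin{proof}
By \eqref{pII} and \eqref{landau}, $u'=O(|x|^{1/4})$. Since
$2w|x|^{1/2}\le w^2+|x|$, the matrix $M$ in \eqref{weq} satisfies
\[
\Re(M_{22}-M_{11})\ge\tfrac12(w^2+|x|),\qquad
|M_{12}|+|M_{21}|\le C|x|^{-3/4}(w^2+|x|)
\]
for $w\ge0$ and large $-x$. Apply Lemma \ref{lem:cone} with
$\delta=3C|x|^{-3/4}$.
\end{proof}

\begin{thm}\label{thm:ras} {\bf [Real Ablowitz-Segur solutions]}
If $u$ has monodromy data $-1<\rmi s_1<1$, $s_2=0$, $s_3=-s_1$, then
\[
\int_{-\infty}^{\infty}u(y)\,\rmd y=\frac12\log\frac{1+\rmi s_1}{1-\rmi s_1}.
\]
\end{thm}

\begin{proof}
By \eqref{fg0} and Lemma \ref{lem:decay},
\[
\frac{1+k}{1-k}\exp\Bigl(-2\int_x^\infty u(y)\,\rmd y\Bigr)
=\frac{f+g}{f-g}(x,0)\to1\qquad\text{as }x\to-\infty.
\]
Take the real logarithm.
\end{proof}

When $u$ grows, Lemma \ref{lem:decay} is replaced by the following lemma,
which is proved in Section \ref{sec:comp}. We write $\Arg$ for the principal
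argument, and complex powers take their principal values.

\begin{lemma}\label{lem:growth}
Let $x\to+\infty$ or $x\to-\infty$. Suppose that, for a branch $a$ of
$\sqrt{-x/2}$,
\[
u-a=O(|x|^{-1/4}),\qquad u'=O(|x|^{1/4}),
\]
and that $u=\kappa^2$ with $|\Arg(\kappa^3)|\le\pi/4$. For each $x$, let
$(f,g)$ be any solution of \eqref{weq} such that $(f,g)(x,t/\kappa)\to(1,0)$
as $t\to+\infty$. Then
\begin{equation}\label{growth}
(f+g)(x,0)=\rme^{-4a^3/3}\,(4\kappa^3)^{n}
\left[\frac{\sqrt{2\pi}}{\Gamma(\frac{1+n}2)}+o(1)\right],
\qquad n:=\frac{(u^2-a^2)^2-(u')^2}{2u}.
\end{equation}
\end{lemma}

\begin{thm}\label{thm:hm} {\bf [Hastings-McLeod solutions]}
If $u$ has monodromy data $s_1=\pm\rmi$, $s_2=0$, $s_3=-s_1$, then for every
real $c$
\[
\int_c^\infty u(y)\,\rmd y
+\int_{-\infty}^c\Bigl(u(y)-\rmi s_1\sqrt{|y|/2}\Bigr)\rmd y
=\rmi s_1\Bigl(\frac12\log2-\frac{\sqrt2}{3}c|c|^{1/2}\Bigr).
\]
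\end{thm}

\begin{proof}
Replacing $u$ by $-u$ if necessary, we may take $k=1$. Let $a=\sqrt{-x/2}>0$.
As $x\to-\infty$, \eqref{hm} gives $u^2-a^2=O(|x|^{-2})$ and
$u''=2u(u^2-a^2)=O(|x|^{-3/2})$. Applying \eqref{landau} to $u-a$, we get
$u'=O(|x|^{-1/2})$. Thus Lemma \ref{lem:growth} applies with
$\kappa=\sqrt u>0$, and $n=O(|x|^{-3/2})$. Comparing \eqref{fg0} with
\eqref{growth}, we find
\[
2\exp\Bigl(-\int_x^\infty u(y)\,\rmd y\Bigr)
=\bigl(\sqrt2+o(1)\bigr)\exp\Bigl(-\frac{\sqrt2}3|x|^{3/2}\Bigr).
\]
Hence
$\int_x^\infty u(y)\,\rmd y=\frac{\sqrt2}3|x|^{3/2}+\frac12\log2+o(1)$. Now
subtract
$\int_x^c\sqrt{|y|/2}\,\rmd y=\frac{\sqrt2}3(c|c|^{1/2}+|x|^{3/2})$.
\end{proof}

\section{Imaginary solutions}\label{sec:imag}

The purely imaginary solutions have $s_3=-\overline{s_1}$ and
$s_2=(s_1-\overline{s_1})/(1+|s_1|^2)$. None of them has a real pole, and all
satisfy \eqref{decay}. This time the two families differ at $+\infty$.
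\begin{itemize}
\item The imaginary Ablowitz-Segur solutions have $s_1\in\mathbb R$ and satisfy
\eqref{airy} with $k=\rmi s_1$.
\item The generic imaginary solutions have $\Im s_1\ne0$ and satisfy
\begin{equation}\label{gen}
u(x)=\rmi\sigma\sqrt{\frac x2}+\frac{\rmi\sigma\rho}{(2x)^{1/4}}\cos\Theta
+O(x^{-1}),\qquad
\Theta=\frac{2\sqrt2}3x^{3/2}-\frac32\rho^2\log x+\vartheta,
\end{equation}
as $x\to+\infty$. Here $\vartheta$ is a real constant, $\rho\ge0$, and
\begin{equation}\label{rho}
\sigma=-\operatorname{sgn}\Im s_1,\qquad
\rho^2=\frac1\pi\log\frac{1+|s_1|^2}{2|\Im s_1|}.
\end{equation}
\end{itemize}

For imaginary $u$ and real $w$, the pair $(\bar f,-\bar g)$ also solves
\eqref{weq} and \eqref{norm}. The Wronskian of two solutions of \eqref{weq} is
a multiple of $\rme^{w^3/3-xw}$, so two solutions bounded on $[0,\infty)$ are
proportional. Hence $f$ is real and $g$ is imaginary. It follows that
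\[
F:=f+g
\]
has no zeros for real $x$ and $w$, and that $\Re F=f$. By Lemma
\ref{lem:decay} and \eqref{norm},
\begin{equation}\label{left}
\Re F(x,w)>0\ \text{ for $w\ge0$ and large $-x$},\qquad
\lim_{x\to-\infty}\Arg F(x,0)=0 .
\end{equation}
In view of \eqref{zero}, the integral of $u$ therefore converges at $-\infty$,
and
\begin{equation}\label{Fleft}
F(x,0)=C\exp\Bigl(\int_{-\infty}^xu(y)\,\rmd y\Bigr)
\qquad\text{with a constant }C>0 .
\end{equation}

\begin{thm}\label{thm:ias} {\bf [Imaginary Ablowitz-Segur solutions]}
If $u$ has monodromy data $s_1\in\mathbb R$, $s_2=0$, $s_3=-s_1$, then
\[
\int_{-\infty}^\infty u(y)\,\rmd y=\rmi\arctan s_1 .
\]
\end{thm}

\begin{proof}
Consider the rectangle $[x_-,x_+]\times[0,W]$, where first $-x_-$ and $x_+$,
and then $W$, are chosen large. We have $\Re F>0$ on its left, right and top
sides, by \eqref{left}, Lemma \ref{lem:airy} and \eqref{norm} respectively.
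Since $F$ has no zero in the rectangle, the increment of its argument along the
bottom side is the difference of the principal values at the ends. By
\eqref{zero}, this says that
\[
\int_{x_-}^{x_+}u(y)\,\rmd y=\rmi\Arg F(x_+,0)-\rmi\Arg F(x_-,0).
\]
As $x_\pm\to\pm\infty$, the right-hand side tends to
$\rmi\Arg(1+\rmi s_1)=\rmi\arctan s_1$.
\end{proof}

As in \cite{BBDI}, the last formula is an identity modulo $2\pi\rmi$.

\begin{thm}\label{thm:gen} {\bf [Generic imaginary solutions]}
Let $u$ be a purely imaginary solution with $\Im s_1\ne0$, and let $\sigma$ and
$\rho$ be given by \eqref{rho}. There is an integer $m$ such that, for every
$c>0$,
\begin{multline}\label{genint}
\int_{-\infty}^cu(y)\,\rmd y+\int_c^\infty
\Bigl(u(y)-\rmi\sigma\sqrt{\frac y2}+\rmi\sigma\frac{3\rho^2}{4y}\Bigr)\rmd y\\
=\rmi\sigma\Bigl\{\arg(1+\rmi\sigma s_1)-\frac{5\rho^2}4\log2
+\arg\Gamma\Bigl(\frac{1+\rmi\rho^2}2\Bigr)
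+\frac{\sqrt2}3c^{3/2}-\frac{3\rho^2}4\log c+2\pi m\Bigr\}.
\end{multline}
\end{thm}

\begin{proof}
Replacing $u$ by $-u$ if necessary, we may take $\sigma=-1$. We shall apply
Lemma \ref{lem:growth} to the first column of $\Psi_1$, so we begin by relating
this column to $F$. Define the row vectors $(p_j,q_j)=(1,\rmi)\Psi_j(0;x)$, so
that $p_2=F(x,0)$. Since $(1,\rmi)\sigma_2=-(1,\rmi)$, the last relation in
\eqref{stokes} gives $(p_4,q_4)=(-\rmi q_1,\rmi p_1)$. The other three give
\[
p_2=p_1+s_1q_1,\qquad p_2=p_4-s_3q_4=-\rmi q_1-\rmi s_3p_1 .
\]
Eliminating $q_1$, we get $(1-s_1s_3)p_1=(1-\rmi s_1)p_2$. Here
$1-s_1s_3=1+|s_1|^2$ is positive, and $1-\rmi s_1\neq0$ because $\Im s_1>0$.
So \eqref{Fleft} yields
\begin{equation}\label{p1left}
\arg p_1\equiv\arg(1-\rmi s_1)+\Im\int_{-\infty}^xu(y)\,\rmd y\pmod{2\pi}.
\end{equation}

Now let $x\to+\infty$. Write \eqref{gen} as $u=a+\eta+E$, where
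$a=-\rmi\sqrt{x/2}$, $\eta$ is the cosine term, and $E=O(x^{-1})$. Both
$u''=2u(u^2-a^2)$ and $\eta''$ equal $-2x\eta+O(1)$. Thus $E''=O(1)$, and
$E'=O(x^{-1/2})$ by \eqref{landau}. It follows that
\[
u^2-a^2=-\rho(2x)^{1/4}\cos\Theta+O(x^{-1/2}),\qquad
u'=\rmi\rho(2x)^{1/4}\sin\Theta+O(x^{-1/2}),
\]
and hence that $n=\rmi\rho^2+O(x^{-3/4})$.

Choose $\kappa=\rme^{3\pi\rmi/4}|u|^{1/2}$, so that $\kappa^2=u$ and
$\Arg(\kappa^3)=\pi/4$. The ray $w=t/\kappa$ is the ray $\arg\lambda=-\pi/4$,
which lies in the sector of $\Psi_1$. Lemma \ref{lem:growth} therefore applies
to the pair obtained by \eqref{subst} from the first column of $\Psi_1$. For
this pair the left-hand side of \eqref{growth} is $p_1$. Since
$|4\kappa^3|\sim2^{5/4}x^{3/4}$, we obtain
\begin{equation}\label{p1right}
\arg p_1\equiv-\frac{\sqrt2}3x^{3/2}+\rho^2\log\bigl(2^{5/4}x^{3/4}\bigr)
-\arg\Gamma\Bigl(\frac{1+\rmi\rho^2}2\Bigr)+o(1)\pmod{2\pi}.
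\end{equation}
By \eqref{p1left} and \eqref{p1right},
\[
\Im\int_{-\infty}^xu(y)\,\rmd y+\frac{\sqrt2}3x^{3/2}-\frac{3\rho^2}4\log x
\ \longrightarrow\
-\arg(1-\rmi s_1)+\frac{5\rho^2}4\log2-\arg\Gamma\Bigl(\frac{1+\rmi\rho^2}2\Bigr)
\]
modulo $2\pi$. A continuous real function that converges modulo $2\pi$
converges. Splitting the integral at $c$ gives \eqref{genint}.
\end{proof}

\section{Computation of the value at $w=0$ for growing solutions}
\label{sec:comp}

In this section we prove Lemma \ref{lem:growth}. We diagonalize the large part
of \eqref{weq} by a rotation, as one does in the Landau-Zener problem. We then
integrate a Riccati equation from infinity down to a fixed value of
$t=\kappa w$. On the remaining bounded interval we only need continuous
dependence on the coefficients.

\medskip\noindent\emph{Step 1: the rotation.} Put
\[
N=\kappa^3,\qquad A=\frac{u^2-a^2}{\kappa},\qquad B=\frac{u'}\kappa,\qquad
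z=\frac{t}{2N},\qquad S=\sqrt{1+z^2}.
\]
By hypothesis $|N|\to\infty$, while $A$, $B$ and $n=(A^2-B^2)/2$ are bounded.
For $t\ge0$ we have $\Re(z^2)\ge0$, and therefore
\begin{equation}\label{S}
\Re S\ge1,\qquad |z|\le|S| .
\end{equation}
Let a dot denote $\rmd/\rmd t$, and let $v=(f,g)^T$. Equation \eqref{weq} reads
\[
\dot v=\bigl[(tz+N-A)I-t(z\sigma_3+\sigma_1)+A\sigma_3-\rmi B\sigma_2\bigr]v .
\]
Define
\begin{gather*}
\varphi=\frac\pi4-\frac12\arctan z,\qquad
R=\begin{pmatrix}\cos\varphi&-\sin\varphi\\ \sin\varphi&\cos\varphi\end{pmatrix},\\
H=2N^2\Bigl(\frac23z^3+z-\frac23S^3\Bigr)+2NA(S-z).
\end{gather*}
Then $\cos2\varphi=z/S$ and $\sin2\varphi=1/S$, and we have
\begin{gather*}
R^{-1}(z\sigma_3+\sigma_1)R=S\sigma_3,\qquad
R^{-1}\sigma_3R=\frac{z\sigma_3-\sigma_1}S,\qquad
R^{-1}\dot R=-\rmi\dot\varphi\,\sigma_2,\\
\dot\varphi=-\frac1{4NS^2}=-\frac z{2tS^2},\qquad
\dot H=tz+N-A-tS+\frac{Az}S .
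\end{gather*}
So the substitution $v=\rme^HR\,(P,Q)^T$ gives
\begin{equation}\label{PQ}
\dot P=-b_+Q,\qquad \dot Q=b_-P+2\Bigl(tS-\frac{Az}S\Bigr)Q,\qquad
b_\pm:=B-\dot\varphi\pm\frac AS .
\end{equation}
As $t\to\infty$, both $\varphi$ and $H$ tend to $0$, so $(P,Q)\to(1,0)$. At
$t=0$ we have $\varphi=\pi/4$, and hence
\begin{equation}\label{at0}
(f+g)(x,0)=\sqrt2\,\exp\Bigl(-\frac43N^2+2NA\Bigr)P(0).
\end{equation}

\medskip\noindent\emph{Step 2: large $t$.} All $O$-terms in this step are
uniform in $x$. By \eqref{S}, for $t\ge1$ we have $\dot\varphi=O(1/t)$ and
$\dot S/S=z^2/(tS^2)=O(1/t)$, and $b_\pm$ and $Az/S$ are bounded. Lemma
\ref{lem:cone} with $\delta=1$ provides $T\ge1$, independent of $x$, such that
$r=Q/P$ satisfies $|r|<1$ on $[T,\infty)$. Its equation is
\begin{equation}\label{ricc}
\dot r-2tSr=b_--\frac{2Az}S\,r+b_+r^2 .
\end{equation}
If $h$ is bounded and $\dot h-2tSh=O(t^{-j})$ with $j\ge0$, then variation of
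constants from infinity and $\Re S\ge1$ give
\[
|h(t)|\le O(t^{-j})\int_t^\infty\rme^{t^2-s^2}\,\rmd s=O(t^{-j-1}).
\]
Taking $h=r$ and $j=0$, we get $r=O(1/t)$. The right-hand side of \eqref{ricc}
is then $B-A/S+O(1/t)$. Taking $h=r-(A/S-B)/(2tS)$ and $j=1$, we get
\[
r=\frac{A/S-B}{2tS}+O(t^{-2}).
\]
Consequently
\[
\frac{\dot P}P=-b_+r=\frac{B^2-A^2/S^2}{2tS}+O(t^{-2})
=-\frac n{tS}+\frac{A^2z^2}{2tS^3}+O(t^{-2}).
\]
Integrating from $t=\infty$, where $P=1$, we obtain
\begin{equation}\label{Pt}
P(t)=\exp\Bigl(n\log\frac{1+S}z-\frac{A^2}{2S}+O(1/t)\Bigr),\qquad t\ge T.
\end{equation}

\medskip\noindent\emph{Step 3: bounded $t$.} Put
$(\hat P,\hat Q)=\rme^{A^2/2}(4N)^{-n}(P,Q)$. As $|x|\to\infty$ we have
$z\to0$, $S\to1$ and $\dot\varphi\to0$, uniformly for bounded $t\ge0$. For each
fixed $t\ge T$, formula \eqref{Pt} thus becomes
\[
\hat P(t)=t^{-n}\exp\bigl(O(1/t)+o(1)\bigr),
\]
where the $O$-term is uniform in $x$ and the $o$-term refers to
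$|x|\to\infty$. Also $|\hat Q(T)|<|\hat P(T)|$. So any sequence of values of
$x$ tending to infinity has a subsequence along which $A$, $B$, $\hat P(T)$ and
$\hat Q(T)$ converge. Along this subsequence $(\hat P,\hat Q)$ converges,
locally uniformly on $[0,\infty)$, to a solution of the limit of the system
\eqref{PQ}. Marking limits by a star, we have
\[
\dot P_*=-(A_*+B_*)Q_*,\qquad \dot Q_*=(B_*-A_*)P_*+2tQ_* .
\]
Therefore $P_*$ solves Hermite's equation:
\[
\ddot P_*=2t\dot P_*+2n_*P_*,\qquad P_*(t)\sim t^{-n_*}\quad\text{as }t\to+\infty.
\]
Recall \cite[\S16.5]{WW} that the parabolic cylinder function $D_\nu$ is the
unique solution of $D''=(\zeta^2/4-\nu-\frac12)D$ with
$D\sim\zeta^\nu\rme^{-\zeta^2/4}$ as $\zeta\to+\infty$, and that
$D_\nu(0)=2^{\nu/2}\sqrt\pi/\Gamma(\frac{1-\nu}2)$. It follows that
$P_*(t)=2^{n_*/2}\rme^{t^2/2}D_{-n_*}(\sqrt2\,t)$ and
$P_*(0)=\sqrt\pi/\Gamma(\frac{1+n_*}2)$. Since the sequence was arbitrary and
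$1/\Gamma$ is continuous,
\begin{equation}\label{P0}
P(0)=\rme^{-A^2/2}(4N)^n\left[\frac{\sqrt\pi}{\Gamma(\frac{1+n}2)}+o(1)\right].
\end{equation}
Finally, $a^2=u^2(1-A/N)$, $a/u\to1$ and $u^3=N^2$, so
\[
\frac43a^3=\frac43N^2\Bigl(1-\frac AN\Bigr)^{3/2}
=\frac43N^2-2NA+\frac{A^2}2+o(1).
\]
Substituting \eqref{P0} into \eqref{at0} now gives \eqref{growth}. This proves
Lemma \ref{lem:growth}. \qed

\end{document}
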